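\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm,mathpazo,enumitem}
\usepackage[left=1in,right=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*),noitemsep}
\setlist[itemize]{noitemsep}

\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\THH}{\mathrm{THH}}
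\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\title{A homological formula for the K-theory of modular group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be any finite group and $k$ a perfect field of characteristic $p$. We identify the $p$-adic K-groups of $kG$ with the homology of an explicit chain complex, built from extensions of the circle by centralizers in $G$. This extends Vogeli's induction theorem from $p$-isolated groups to all finite groups. For finite $k$ it shows that his formula characterizes $p$-isolated groups, and that the growth of the K-groups detects the $p$-rank. It also gives a closed formula for the K-groups of every finite group with abelian Sylow $p$-subgroups, and complete calculations at the prime $2$ for the quaternion and dihedral groups of order $8$, $\Sigma_4$, $A_6$ and $\mathrm{PSL}_2(7)$.
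\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

Let $k$ be a finite field of characteristic $p$ and $G$ a finite group. The groups $\K_n(kG)$ are finite for $n>0$. Away from $p$ they agree with the K-groups of the semisimple quotient of $kG$, which Quillen's calculation for finite fields determines. The difficulty lies in the $p$-primary part $\K_n(kG;\Z_p)$.

For cyclic $p$-groups this part was calculated by Hesselholt--Madsen \cite{HM2}. Vogeli \cite[Theorem 1]{Vog} proved that
\[
\K_n(kG;\Z_p)\cong\colim_{G/H\in\cO_p(G)}\K_n(kH;\Z_p),\qquad n>0,
\]
provided $G$ is \emph{$p$-isolated}, that is, has no element of order $pq$ with $q\ne p$ prime. Here $\cO_p(G)$ is the category of orbits with $p$-group isotropy. He evaluated the colimit when the Sylow $p$-subgroups have order $p$. More recently, Moselle \cite{Mos} used the cyclic assembly theorem of \cite{LRRV} to calculate the K-groups for elementary abelian $p$-groups, and for $\mathrm{SL}_2$, $\mathrm{PSL}_2$, $\mathrm{GL}_2$ and $\mathrm{PGL}_2$ over $\F_{p^r}$. To our knowledge, no $p$-group other than a cyclic or elementary abelian one has been treated in all degrees.

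Vogeli's theorem excludes most groups, and it is a tautology for $p$-groups. We replace it by a formula that holds for every finite group and has only ordinary homology on the right-hand side.

\begin{notation*}
Throughout, $G$ is a finite group, $k$ is a perfect field of characteristic $p$, and $W=W(k)$ is its ring of Witt vectors, with Frobenius $\sigma$. We put $\T=\R/\Z$. For a central element $z$ of a finite group $H$, let
\[
\Lambda(H,z)=(H\times\R)/\langle(z,-1)\rangle .
\]
This is a compact Lie group, and $[h,r]\mapsto r$ is a surjection onto $\T$ with kernel $H$. For $g\in G$, put $\Lambda_g=\Lambda(C_G(g),g)$ and $\Lambda'_g=\Lambda(C_G(g),g^p)$. There are homomorphisms
\[
\pi:\Lambda'_g\to\Lambda_g,\quad [h,r]\mapsto[h,pr],
\qquad\qquad
\Phi:\Lambda'_g\to\Lambda_{g^p},\quad [h,r]\mapsto[h,r].
\]
For a finite abelian group $M$, let $\rk_jM=\dim_{\F_p}p^{j-1}M/p^jM$. These numbers, for $j\ge1$, determine the $p$-primary part of $M$.
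\end{notation*}

\begin{maintheorem}\label{thm:main}
For every finite group $G$, the spectrum $\TC(kG;\Z_p)$ is naturally equivalent to the homotopy fiber $F$ of the map of chain complexes
\[
\partial=1\otimes\pi-\sigma\otimes\Phi:\ \bigoplus_{[g]}C_*(B\Lambda'_g;W)\longrightarrow\bigoplus_{[g]}C_*(B\Lambda_g;W),
\]
where the sums run over the conjugacy classes of $G$. Hence $\K_n(kG;\Z_p)\cong H_n(F)$ for all $n\ge0$.
\end{maintheorem}

In particular, $\K_n(\F_pG;\Z_p)$ is the $(n+1)$st $p$-adic homology group of a single space, the homotopy coequalizer of $\pi$ and $\Phi$. The first consequence is an induction theorem with no hypothesis on $G$.

\begin{maintheorem}\label{thm:ind}
Let $G$ be any finite group.
\begin{enumerate}
\item For $n>0$, the map $\colim_{\cO_p(G)}\K_n(kH;\Z_p)\to\K_n(kG;\Z_p)$ is split injective. It is bijective if $G$ is $p$-isolated. If $k$ is finite and the map is bijective for all large $n$, then $G$ is $p$-isolated.
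\item If $k$ contains a primitive $m$th root of unity for each order $m$ of a $p$-regular element, then
\[
\K_n(kG;\Z_p)\cong\bigoplus_{[s]}\ \colim_{C_G(s)/H\in\cO_p(C_G(s))}\K_n(kH;\Z_p),\qquad n>0,
\]
where $[s]$ runs over the $p$-regular conjugacy classes.
\item If $k$ is finite and $G$ has $p$-rank $r\ge1$, then $\rk_1\K_n(kG)+\rk_1\K_{n-1}(kG)$ lies between two positive multiples of $n^r$ for all large $n$.
\end{enumerate}
\end{maintheorem}

Part (b) is the analogue of Oliver's decompositions of the lower K-groups of $p$-adic group rings \cite[Chapters 11--12]{Oli}. Induction from elementary and hyperelementary subgroups is discussed in \cite{Vog} and \cite[Appendix A]{Mos}. The main novelty here lies in Theorem~\ref{thm:main} and in the calculations it makes possible.

\subsection{Overview of key ideas}

\subsubsection{Frobenius lifts}

The spectrum $\THH(kG)$ is the tensor product of $\THH(k)$ with the suspension spectrum of the free loop space $LBG$. On the second factor, the cyclotomic Frobenius is lifted by the map that runs through a loop $p$ times. This observation underlies the calculation of $\TC(\bS[G])$ by B\"okstedt--Hsiang--Madsen \cite{BHM}, and it is applied to $kG$ in \cite{HN,Mos}. Spectra with such a lift are studied in \cite{McC}, and the corresponding structure on spaces in \cite{BFG}. The appearance of the spaces $B\Lambda_g$ goes back to Burghelea's calculation of the cyclic homology of group rings \cite{Bur}. In degree one, Oliver's integral logarithm \cite[Chapter 6]{Oli} is an antecedent of our formula.

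\subsubsection{The proof of Theorem \ref{thm:main}}

We regard both sides of the theorem as functors of an arbitrary connective spectrum with a Frobenius lift. The homological side visibly preserves colimits, and the other side does so by a theorem of Clausen--Mathew--Morrow \cite{CMM}. The source category has a single compact generator. On that generator both functors turn out to be concentrated in one degree, with value $W$. Thus no higher coherences need to be compared, and it is enough to match the action of one endomorphism. This is done in Section~\ref{sec:formula}. Theorem~\ref{thm:ind} is deduced in Section~\ref{sec:ind}.

\subsubsection{Applications}

For a compact Lie group $H$, let $P_j(H)\in\Z[[x]]$ be the Poincar\'e series of the $j$th page of the mod $p$ Bockstein spectral sequence of $BH$. Thus $P_1(H)$ is the usual mod $p$ Poincar\'e series. For finite $H$,
\[
P_j(H)=1+(1+x)\sum_{n\ge1}\rk_jH_n(H;\Z)\,x^n .
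\]

\begin{maintheorem}\label{thm:ab}
Let $k=\F_{p^f}$, and let $G$ be a finite group with abelian Sylow $p$-subgroups. For every $j\ge1$,
\[
\sum_{n\ge1}\rk_j\K_n(kG)\,x^n=\frac{fx}{(1+x)(1-x^2)}\sum_{[g]}P_j(C_G(g)),
\]
where $[g]$ runs over the classes of elements that are $p^{j-1}$th powers but not $p^j$th powers in $G$.
\end{maintheorem}

This determines the groups $\K_n(kG;\Z_p)$ up to isomorphism. It contains the calculations of Hesselholt--Madsen, Vogeli and Moselle described above. It also covers all abelian $p$-groups and all groups with cyclic Sylow $p$-subgroups.

For nonabelian Sylow subgroups we have no general closed formula, but Theorem~\ref{thm:main} can still be evaluated. The next result settles the examples with Sylow subgroup $Q_8$ or $D_4$ that are left open in \cite[Section 4]{Vog}. Here $D_4$ is dihedral of order $8$.

\begin{maintheorem}\label{thm:eight}
Let $k=\F_{2^f}$, and let $G$ be $2$-isolated with a nonabelian Sylow $2$-subgroup $S$ of order $8$. For $n>0$,
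\[
\K_n(kG;\Z_2)\cong\big((\Z/8)^{a_n}\oplus(\Z/4)^{b_n}\oplus(\Z/2)^{d_n-a_n-b_n}\big)^f,
\]
where $a_n=b_n=0$ for even $n$ and the other values are as follows.
\begin{enumerate}
\item If $S=Q_8$, then $d_{2m}=0$, $d_{2m-1}=3m$, $a_{2m-1}=\lfloor m/2\rfloor$ and $b_{2m-1}=\lceil m/2\rceil-\lfloor m/2\rfloor$.
\item If $S=D_4$ and $G$ has $\ell$ classes of involutions, then $a_{2m-1}=0$, $b_{2m-1}=\lceil m/2\rceil$ and
\[
\sum_{n\ge1}d_nx^n=\frac{x}{(1-x^2)^2}+\frac{x^2}{(1-x)^2(1-x^4)}+\frac{(\ell-1)x}{(1-x)(1-x^2)^2}.
\]
\end{enumerate}
\end{maintheorem}

One has $\ell=3$ for $D_4$, $\ell=2$ for $\Sigma_4$, and $\ell=1$ for $A_6$ and $\mathrm{PSL}_2(7)$. Theorems~\ref{thm:ab} and~\ref{thm:eight} are proved in Section~\ref{sec:ex}.

\section{Topological cyclic homology as ordinary homology}\label{sec:formula}

This section proves Theorem~\ref{thm:main}. We use the formalism of Nikolaus--Scholze \cite{NS}, together with two further results.
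\begin{itemize}
\item For a finite-dimensional $k$-algebra $A$, the trace $\K_n(A;\Z_p)\to\TC_n(A;\Z_p)$ is bijective for $n\ge0$ \cite{HM1}.
\item On connective cyclotomic spectra, the $p$-completion of $\TC$ takes values in spectra concentrated in degrees $\ge-1$, and $\TC/p$ preserves all colimits \cite[Lemma 2.5, Theorem 2.7]{CMM}.
\end{itemize}

\subsection{Spectra with a Frobenius lift}

Let $p^*$ denote restriction of $\T$-actions along multiplication by $p$. It is left adjoint to $X\mapsto X^{hC_p}$. Let $\cC$ be the $\infty$-category of spectra $X$ with a $\T$-action and an equivariant map $\psi:p^*X\to X$. As a lax equalizer, $\cC$ is presentable and stable, and the forgetful functor to spectra is conservative and preserves colimits \cite[Proposition II.1.5]{NS}. Write $\cC_{\ge0}$ for the connective objects.

The composite $X\to X^{hC_p}\to X^{tC_p}$ makes $X\in\cC$ a $p$-cyclotomic spectrum. There is also a canonical map $\pi:(p^*X)_{h\T}\to X_{h\T}$. Define two functors from $\cC_{\ge0}$ to $p$-complete spectra:
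\begin{align*}
\bT(X)&=\Sigma\,\TC(\THH(k)\otimes X),\\
\bH(X)&=\cofib\big(1\otimes\pi-\sigma\otimes\psi_{h\T}:W\otimes(p^*X)_{h\T}\to W\otimes X_{h\T}\big)^\wedge_p .
\end{align*}
Both take connective values and preserve colimits. For $\bT$ this is the result of \cite{CMM} quoted above.

\begin{proposition}\label{prop:TH}
The functors $\bT$ and $\bH$ are equivalent.
\end{proposition}

To prove this, put
\[
O_j=(p^*)^j\,\Sigma^\infty_+\T=\Sigma^\infty_+(\T/C_{p^j}),\qquad O=\bigoplus_{j\ge0}O_j,
\]
and let $\psi$ identify $p^*O_j$ with $O_{j+1}$. Then $O$ is the free object of $\cC$ on $\Sigma^\infty_+\T$, so the mapping spectrum from $O$ to $X$ is the underlying spectrum of $X$. The projections $O_j\to O_{j+1}$ define an endomorphism $\theta$ of $O$. If $e_j$ is the standard generator of $\pi_0O_j$, then $\theta e_j=e_{j+1}$. Hence $\End(O)$ is connective and $\pi_0\End(O)=\Z[\theta]$.

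\begin{lemma}\label{lem:morita}
Suppose that two colimit-preserving functors from $\cC_{\ge0}$ to $p$-complete spectra send $O$ to spectra concentrated in degree $0$. If the resulting $\Z[\theta]$-modules are isomorphic, then the functors are equivalent.
\end{lemma}

\begin{proof}
The object $O$ is a compact generator, so $\cC_{\ge0}$ is the $\infty$-category of connective $\End(O)$-modules. This is freely generated under sifted colimits by the finite sums of copies of $O$ \cite[Theorem 7.1.2.1, Corollary 7.2.2.15]{HA}. On these sums, each functor is additive and takes values in the ordinary category of abelian groups. It therefore factors through the homotopy category, and amounts to a module over $\pi_0\End(O)$.
\end{proof}

\subsection{The values on the generator}

\begin{lemma}\label{lem:HO}
The spectrum $\bH(O)$ is $W$, concentrated in degree $0$, and $\theta$ acts by $\sigma^{-1}$.
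\end{lemma}

\begin{proof}
The map $\psi$ identifies $p^*O$ with $\bigoplus_{j\ge1}O_j$. Under this identification, $\pi$ lowers the index $j$ by one. So $W=W\otimes(O_0)_{h\T}$ maps by an equivalence to the cofiber. In $\pi_0$ of the cofiber we have $we_j=\sigma(w)e_{j+1}$. Therefore $\theta(we_0)=we_1=\sigma^{-1}(w)e_0$.
\end{proof}

We recall the following from \cite[Section IV.4]{NS} and \cite[Section 6]{BMS}. There are classes $u$ and $v$ of degrees $2$ and $-2$, coming from $k=\F_p$, such that
\[
\THH_*(k)=k[u],\qquad \TC^-_*(k)=W[u,v]/(uv-p),\qquad \TP_*(k)=W[v^{\pm1}].
\]
The spectrum $\THH(k)$ is an equivariant algebra over $\Z$ with trivial action, and $v$ may be taken to come from a generator of $H^2(B\T;\Z)$. The map $\can$ inverts $v$. The Frobenius $\varphi$ is $\sigma$ on $\pi_0$. Up to units of $\Z_p$, it sends $u$ to $v^{-1}$ and $v$ to $pv$.

\begin{lemma}\label{lem:TO}
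The spectrum $\bT(O)$ is $W$, concentrated in degree $0$, and $\theta$ acts by $\sigma^{-1}$.
\end{lemma}

\begin{proof}
Put $Y_j=\THH(k)\otimes O_j$.

\emph{Step 1: the summands.} This step is the calculation familiar from truncated polynomial algebras \cite{Spe}. The space $\T/C_{p^j}$ is the unit circle in a complex line with Euler class $p^jv$. The Gysin sequence therefore shows that $\pi_*Y_j^{h\T}$ and $\pi_*Y_j^{t\T}$ are free on one generator of degree $1$ over
\[
W[u,v]/(uv-p,\ p^jv)\qquad\text{and}\qquad (W/p^j)[v^{\pm1}],
\]
respectively.

The Frobenius $Y_j\to Y_{j+1}^{tC_p}$ is $\varphi\otimes O_j$ followed by the canonical map $\THH(k)^{tC_p}\otimes O_j\to Y_{j+1}^{tC_p}$. The latter is an equivalence, because $O_{j+1}=p^*O_j$ is a finite spectrum with trivial $C_p$-action. By naturality of the Gysin sequence, $\varphi:\pi_*Y_j^{h\T}\to\pi_*Y_{j+1}^{t\T}$ is the semilinear map sending generator to generator. So in degree $2i+1$ the following hold.
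\begin{itemize}
\item If $i\ge0$, then $\varphi:W/p^{j+1}\to W/p^{j+1}$ is bijective.
\item If $i<0$, then $\can:W/p^j\to W/p^j$ is bijective, and $\can^{-1}\varphi:W/p^j\to W/p^{j+1}$ is $p^{-i}\sigma$, up to a unit of $\Z_p$.
\end{itemize}

\emph{Step 2: the infinite sum.} Let $M$ be the cofiber of $\bigoplus_jY_j^{h\T}\to(\bigoplus_jY_j)^{h\T}$. It is a $\TC^-(k)$-module. Reduction modulo $v$ undoes the homotopy fixed points, so $M/v=0$. Reduction modulo $u$ replaces $Y_j$ by $k\otimes O_j$, which is concentrated in degrees $0$ and $1$. Homotopy fixed points commute with sums of spectra that are uniformly bounded above, so $M/u=0$. Hence $p=uv$ acts invertibly on $M$.

Homotopy orbits commute with all sums, so the corresponding map of Tate constructions is also a $p$-adic equivalence. Thus $\bT(O)$ is the $p$-completion of the cofiber of
\[
\varphi-\can:\bigoplus_jY_j^{h\T}\to\bigoplus_jY_j^{t\T}.
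\]

\emph{Step 3: the cofiber.} Consider degree $2i+1$. If $i\ge0$, then $\varphi$ is bijective on the sums, since $Y_0^{t\T}=0$. Moreover $\varphi^{-1}\can$ lowers $j$, so it is locally nilpotent. Hence $\varphi-\can$ is bijective.

If $i<0$, then $\varphi-\can$ is injective, and its cokernel is the colimit of the groups $W/p^j$ along $\can^{-1}\varphi$. This colimit is zero for $i\le-2$, and it is isomorphic to $W[1/p]/W$ for $i=-1$. The cofiber is therefore $\Sigma^{-1}(W[1/p]/W)$, whose $p$-completion is $W$ in degree $0$.

\emph{Step 4: the action of $\theta$.} For $k=\F_p$, call the colimit for $i=-1$ $Q$. Then $Q\cong\mathbb{Q}_p/\Z_p$, and $\theta$ acts by some $\lambda\in\Z_p$. For general $k$, each term of the system is obtained from the one for $\F_p$ by tensoring with $W$, and the transition maps are $\sigma$-semilinear. Applying $\sigma^{-j}$ to the $j$th term identifies the colimit with $W\otimes Q$. The map $\theta$ carries the $j$th term $W$-linearly to the next one, so it acts by $\sigma^{-1}\otimes\lambda$.

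To find $\lambda$, take $k=\F_p$, and give $\bS$ the trivial action and the identity lift. The map $O\to\bS$ classifying $1$ is unchanged by precomposition with $\theta$, and its fiber is connective. So it induces a surjection from $\Z_p/(\lambda-1)$ onto $\pi_0\bT(\bS)=\TC_{-1}(\F_p)\cong\Z_p$. This forces $\lambda=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TH}]
Combine Lemmas~\ref{lem:morita}, \ref{lem:HO} and~\ref{lem:TO}.
\end{proof}

\subsection{Free loop spaces}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Precomposition with the $p$-fold cover of the circle makes $\Sigma^\infty_+LBG$ an object of $\cC_{\ge0}$. The associated $p$-cyclotomic spectrum is $\THH(\bS[G])$, naturally in $G$ \cite[Corollary IV.3.3]{NS}. Since $\THH$ is symmetric monoidal, Proposition~\ref{prop:TH} gives
\[
\Sigma\,\TC(kG;\Z_p)\simeq\bH(\Sigma^\infty_+LBG).
\]

It remains to identify the homotopy orbits. The space $LBG$ classifies principal $G$-bundles over the circle. The bundle with monodromy $g$ is
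\[
E_g=(\R\times G)/\big((r+1,y)\sim(r,gy)\big).
\]
Its automorphisms covering rotations are the maps $(r,y)\mapsto(r+t,hy)$ with $h\in C_G(g)$, and they form the group $\Lambda_g$. Hence $(LBG)_{h\T}\simeq\coprod_{[g]}B\Lambda_g$.

Restricting the action along $p$ replaces $\Lambda_g$ by its pullback along $p:\T\to\T$. This pullback is $\Lambda'_g$, and its projection to $\Lambda_g$ is $\pi$. The pullback of $E_g$ along the $p$-fold cover is $E_{g^p}$, on which $\Lambda'_g$ acts through $\Phi$. So $\psi_{h\T}=B\Phi$. All these spaces have finite type, so their chains with coefficients in $W$ are already $p$-complete. The statement about K-groups follows from \cite{HM1}.
\end{proof}

\section{Induction theorems}\label{sec:ind}

This section proves Theorem~\ref{thm:ind}. Write $g=g_pg_{p'}$ for the decomposition of $g\in G$ into its $p$-part and its $p$-regular part. For a cyclic $p'$-subgroup $D\le G$, let $U_D$ be the set of $g$ such that $\langle g_{p'}\rangle$ is conjugate to $D$. These sets partition $G$, and each is closed under conjugation and $p$th powers. Let $L_DBG\subseteq LBG$ be the corresponding union of components, and $F^D$ the corresponding summand of $F$. Theorem~\ref{thm:main} gives
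\[
\K_n(kG;\Z_p)\cong\bigoplus_{(D)}\K_n^D(G),\qquad \K_n^D(G)=H_n(F^D),
\]
with one summand for each conjugacy class of $D$. We identify the summands and then estimate their size.

\subsection{Induction from \texorpdfstring{$p$}{p}-subgroups}

\begin{proposition}\label{prop:one}
For $n\ge0$, induction is an isomorphism from $\colim_{\cO_p(G)}\K_n(kH;\Z_p)$ onto the summand $\K_n^1(G)$ indexed by the trivial subgroup.
\end{proposition}

\begin{proof}
Consider the assembly map from the homotopy colimit over $\cO_p(G)$ of the spaces $LBH$ to $LBG$. Its fiber over a loop with monodromy $g$ is the homotopy colimit of the sets $(G/H)^g$. This is the $g$-fixed set of the classifying space for the family of $p$-subgroups. It is contractible if $g$ is a $p$-element, and empty otherwise. So the homotopy colimit is $L_1BG$; see also \cite[Section 1.3]{Mos}.

Applying $\bH$ yields a spectral sequence from the derived colimits of $G/H\mapsto\TC_*(kH;\Z_p)$ to $H_*(F^1)$. Each $M=\TC_n(k[-];\Z_p)$ is a $p$-local Mackey functor, and we claim that its higher colimits vanish.

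This is a standard consequence of Dress's theory \cite{Dre}. The $p$-local Burnside ring has an idempotent $\varepsilon$ with mark $1$ at the $p$-subgroups and mark $0$ elsewhere. It is a linear combination of orbits with $p$-group isotropy. So $\varepsilon M$ is projective relative to the $p$-subgroups, and its Amitsur complex is exact. That complex computes the derived colimits over $\cO_p(G)$, and on this category $\varepsilon M=M$. The spectral sequence therefore collapses.
\end{proof}

\begin{proposition}\label{prop:D}
If $k$ contains a primitive $|D|$th root of unity, then $\K_n^D(G)$ is a direct sum of copies of $\K_n^1(C_G(D))$. There is one copy for each conjugacy class of elements that generate a conjugate of $D$.
\end{proposition}

\begin{proof}
Put $Z=C_G(D)$ and $N=N_G(D)$, and let $I$ be the set of generators of $D$. Let $L'\subseteq LBZ$ consist of the loops whose $p$-regular part lies in $I$. Then $L_DBG\simeq L'_{hN/Z}$.

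Since $D$ is a central $p'$-subgroup of $Z$, the maps
\[
L'\to I\times L_1B(Z/D)\qquad\text{and}\qquad L_1BZ\to L_1B(Z/D)
\]
are bijections on components. On each component they are induced by a quotient by $D$, so they are $p$-local homology equivalences. They commute with the actions of $\T$ and $N/Z$ and with the Frobenius lifts. Here the lift on $I$ is the power map $[p]$.

The spectrum $\bH(X)$ depends only on $W\otimes X$ with the map $\sigma\otimes\psi$. So we may compute $F^D$ from $\big(W[I]\otimes\Sigma^\infty_+L_1B(Z/D)\big)_{hN/Z}$, using the map $\sigma\otimes[p]$ on $W[I]$.

Let $\zeta$ be a primitive $|D|$th root of unity and $R=\Z_p\otimes\Z[\zeta]$. This is a Galois extension of $\Z_p$ with group $\Aut(D)$. By the normal basis theorem, $\Z_p[I]\cong R$ as $\Aut(D)$-modules. Our hypothesis on $k$ gives
\[
W[I]\cong W\otimes_{\Z_p}R\cong\prod_{\chi:R\to W}W .
\]
The map $\sigma\otimes[p]$ acts as $\sigma$ on each factor, because $\chi(\zeta^p)=\sigma\chi(\zeta)$. The group $N/Z\le\Aut(D)$ permutes the factors freely. The homotopy orbits are thus a sum of $|I/N|$ copies of $W\otimes\Sigma^\infty_+L_1BZ$, each with its standard Frobenius.
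\end{proof}

\subsection{The size of the summands}

\begin{lemma}\label{lem:EM}
If $z$ is central in a finite group $H$, then
\[
\dim H_n(B\Lambda(H,z);\F_p)\ \le\ \sum_{i\ge0}\dim H_{n-2i}(H;\F_p)\ =\ \dim H_n(B\Lambda(H,z^p);\F_p).
\]
\end{lemma}

\begin{proof}
The inequality comes from the Serre spectral sequence over $B\T$. For the equality, let $R=C^*(B\T;\F_p)$, and let $R'$ be $R$ regarded as a module through the map induced by $p:\T\to\T$. The Eilenberg--Moore theorem gives
\[
C^*(B\Lambda(H,z^p))\simeq C^*(B\Lambda(H,z))\otimes_RR',\qquad C^*(BH)\simeq C^*(B\Lambda(H,z))\otimes_R\F_p .
\]
Now $R$ is the free associative algebra on a class of degree $2$, and the map induced by $p$ kills this class. So this map factors through $\F_p$. Hence $R'$ is a sum of shifts of $\F_p$, one in each even degree.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $r$ be the $p$-rank of $C_G(D)$. If $r=0$, then $\K_n^D(G)=0$ for $n>0$. If $r>0$ and $k$ is finite, then $\rk_1\K_n^D(G)+\rk_1\K_{n-1}^D(G)$ lies between two positive multiples of $n^r$ for all large $n$.
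\end{proposition}

\begin{proof}
Suppose $r=0$. For $g\in U_D$, the spaces $B\Lambda_g$ and $B\Lambda'_g$ have the $p$-local homology of $B\T$. In degree $2i$ the map $\partial$ is $p^i-\sigma\otimes\Phi$, where $\Phi$ permutes the classes in $U_D$. This is bijective for $i>0$.

Now let $r>0$ and $k=\F_{p^f}$. For $n\ge2$, the quantity to be estimated is $\dim H_n(F^D/p)$. We use Quillen's theorem \cite{Qui}: the mod $p$ cohomology of the classifying space of a compact Lie group is a finitely generated algebra whose Krull dimension is the $p$-rank. Together with Lemma~\ref{lem:EM}, it gives the upper bound.

For the lower bound, the long exact sequence gives
\[
\dim H_n(F^D/p)\ \ge\ f\sum_{[g]\subseteq U_D}\big(\dim H_n(B\Lambda'_g;\F_p)-\dim H_n(B\Lambda_g;\F_p)\big).
\]
Every term is nonnegative by Lemma~\ref{lem:EM}, so it is enough to find one large term. Let $s$ generate $D$. Choose a $p$-element $y\in C_G(D)$ of largest order such that $C_G(sy)$ has $p$-rank $r$, and put $g=sy$. Note that $y\ne1$, because any element of an elementary abelian subgroup of rank $r$ in $C_G(D)$ is a candidate.

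We claim that $\Lambda_g$ has $p$-rank at most $r$. Suppose it contains an elementary abelian subgroup $E$ of rank $r+1$. Then $E\cap C_G(g)$ has rank $r$, and $E$ contains an element $[h,-1/p]$. This element has order $p$, so $h^p=g$. Then $h_p$ lies in $C_G(D)$, has larger order than $y$, and centralizes $E\cap C_G(g)$. This contradicts the choice of $y$. It follows that $\dim H_n(B\Lambda_g;\F_p)=O(n^{r-1})$.

On the other hand, Lemma~\ref{lem:EM} and universal coefficients give
\[
\dim H_n(B\Lambda'_g;\F_p)\ \ge\sum_{m=1}^n\rk_1H_m(C_G(g);\Z)\ \ge\ \frac12\sum_{m=1}^n\dim H_m(C_G(g);\F_p).
\]
By Quillen's theorem, the last sum is at least a positive multiple of $n^r$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
The group $G$ is $p$-isolated exactly when $C_G(D)$ has $p$-rank $0$ for every nontrivial cyclic $p'$-subgroup $D$. So (a) follows from Propositions~\ref{prop:one} and~\ref{prop:growth}. Part (b) follows from Propositions~\ref{prop:one} and~\ref{prop:D}. Part (c) follows by summing Proposition~\ref{prop:growth} over $D$.
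\end{proof}

\section{Examples}\label{sec:ex}

From now on $k=\F_{p^f}$. In Section~\ref{ssec:count} we show that the K-groups can be found by counting dimensions whenever $\partial$ is surjective on Bockstein spectral sequences, and we prove this surjectivity for abelian groups. The next two subsections deduce Theorems~\ref{thm:ab} and~\ref{thm:eight} by restricting to abelian subgroups.

\subsection{A counting criterion}\label{ssec:count}

Write $E_j^*(H)$ for the $j$th page of the mod $p$ cohomology Bockstein spectral sequence of $BH$. A \emph{compatible family} on page $j$, of degree $n$, is a conjugation-invariant collection of classes $\xi_g\in k\otimes E_j^n(\Lambda_g)$ such that
\[
\pi^*\xi_g=\sigma^{-1}\Phi^*\xi_{g^p}\qquad\text{for all }g\in G.
\]
Under the trace form of $k$, the compatible families are dual to the cokernel of $\partial$ on the $j$th homology page. A compatible family for $G$ restricts to one for each subgroup.

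\begin{lemma}\label{lem:count}
Suppose that every compatible family of positive degree on pages $1,\dots,j$ is zero. Then
\[
(1+x)\sum_{n\ge1}\rk_j\K_n(kG)\,x^n=f\sum_{[g]}\big(P_j(\Lambda'_g)-P_j(\Lambda_g)\big).
\]
\end{lemma}

\begin{proof}
Let $\tilde F$ be the fiber of $\partial$ on the reduced chains of the spaces $B\Lambda'_g$ and $B\Lambda_g$. The cofiber of $\tilde F\to F$ is concentrated in degrees $0$ and $-1$. So $H_n(\tilde F)=\K_n(kG;\Z_p)$ for $n\ge1$, and these groups are finite.

By hypothesis $\partial$ is surjective on the first page. So the first pages of $\tilde F$ and of the source and target of $\partial$ form a short exact sequence. In particular, $\tilde F$ has no homology in degrees $\le0$. A short exact sequence on one page gives a long exact sequence on the next, and this is again short exact if $\partial$ is surjective there. By induction, the $j$th page of $\tilde F$ is the kernel of $\partial$ on the $j$th page. The two sides of the formula both express its Poincar\'e series.
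\end{proof}

Let $B$ be a finite abelian group, and write $B^m$ for its subgroup of $m$th powers. Then $\Lambda(B,g)\cong\T\times B/\langle g\rangle$, so
\begin{equation}\label{eq:P}
P_j(\Lambda(B,g))=(1-x^2)^{-1}(1-x)^{-\rk_j(B/\langle g\rangle)}.
\end{equation}
The number $\rk_j(B/\langle g\rangle)$ is the dimension of $B^{p^{j-1}}/B^{p^j}(\langle g\rangle\cap B^{p^{j-1}})$. If $g\notin B^{p^{j-1}}$, then $\langle g\rangle\cap B^{p^{j-1}}\subseteq\langle g^p\rangle$. It follows that
\begin{equation}\label{eq:rk}
\begin{aligned}
\rk_j(B/\langle g^p\rangle)&=\rk_jB=\rk_j(B/\langle g\rangle)+1&&\text{if }g\in B^{p^{j-1}}\setminus B^{p^j},\\
\rk_j(B/\langle g^p\rangle)&=\rk_j(B/\langle g\rangle)&&\text{otherwise.}
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:abelian}
For a finite abelian group $B$, every compatible family of positive degree is zero, on every page.
\end{proposition}

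\begin{proof}
Here $\Lambda'_g=\Lambda_{g^p}$ and $\Phi$ is the identity. The surjection $\pi_g:\Lambda_{g^p}\to\Lambda_g$ has kernel of order $p$, generated by $\kappa_g=[g,-1/p]$.

Fix $j$, and define two vector spaces for each $g$.
\begin{itemize}
\item Let $V_g=E_j^1(\Lambda_g)$. This is the space of homomorphisms $B/\langle g\rangle\to\Z/p$ that lift to $\Z/p^j$. We regard it as a subspace of $\Hom(B,\Z/p)$, so that $\pi_g^*:V_g\to V_{g^p}$ is an inclusion.
\item Let $\Omega_g$ be the group of $p^{j-1}$th powers in $\Lambda_g$ that are killed by $p$. It has dimension $1+\rk_j(B/\langle g\rangle)$. Its dual $\Omega_g^*$ is naturally the subspace of $E_j^2(\Lambda_g)$ formed by the Chern classes of characters.
\end{itemize}
Filter $E_j^*(\Lambda_g)$ by the $\Sym(\Omega_g^*)$-submodules generated by products of at most $a$ elements of $V_g$. This filtration is natural. The K\"unneth formula shows that the associated graded is $\bigwedge^*V_g\otimes\Sym^*\Omega_g^*$. (The filtration is needed only for $p=2$ and $j=1$, where the square of an element of $V_g$ may be a nonzero element of $\Omega_g^*$.) Passing to leading terms, it suffices to treat a family
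\[
\xi_g\in k\otimes\textstyle\bigwedge^aV_g\otimes\Sym^b\Omega_g^*,\qquad \xi_{g^p}=\sigma\pi_g^*\xi_g,\qquad a+b>0 .
\]

\emph{The case $b>0$.} First let $g\in B^{p^j}$, and consider the elements $h\in B^{p^{j-1}}$ with $h^p=g$. Each $\kappa_h$ lies in $\Omega_g$, since the identity component of $\Lambda_g$ is divisible. The quotients of the $\kappa_h$ form the $p$-torsion subgroup of $B^{p^{j-1}}$. This subgroup has dimension $\rk_jB$ and maps trivially to $\T$, whereas $\kappa_h$ maps nontrivially. So the $\kappa_h$ span $\Omega_g$.

Since $\xi_g$ is in the image of $\pi_h^*$, it lies in $k\otimes\bigwedge^aV_g\otimes\Sym^b(\kappa_h^\perp)$. Choose a basis of $\Omega_g$ among the $\kappa_h$. In the dual coordinates, $\xi_g$ is a polynomial of degree $b>0$ that involves none of the variables. Hence $\xi_g=0$.

Next let $g\notin B^{p^j}$. We claim that $\pi_g:\Omega_{g^p}\to\Omega_g$ is surjective. If $g\in B^{p^{j-1}}$, the dimension drops by one, by \eqref{eq:rk}, and the kernel has dimension at most one. If $g\notin B^{p^{j-1}}$, the dimensions agree. In that case $\kappa_g\notin\Omega_{g^p}$, because its image $g$ in $B/\langle g^p\rangle$ is not a $p^{j-1}$th power. This proves the claim.

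So $\pi_g^*$ is injective, and $\xi_{g^p}=0$ implies $\xi_g=0$. Repeated $p$th powers carry every element into $B^{p^j}$, so the whole family vanishes.

\emph{The case $b=0$.} Now $\xi_{g^p}=\sigma\xi_g$ in $k\otimes\bigwedge^a\Hom(B,\Z/p)$. If $y\in B$ is a $p$-element, then $g$ and $gy$ have the same $p^N$th power for large $N$, so $\xi_g=\xi_{gy}$. Thus $\xi_g$ lies in $k\otimes\bigwedge^aV_{gy}$, and contraction with $gy$ annihilates it. The elements $gy$ exhaust $B/B^p$, and $a>0$. Hence $\xi_g=0$.
\end{proof}

\subsection{Abelian Sylow subgroups}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
Fix $g$, put $H=C_G(g)$, and let $A$ be a Sylow $p$-subgroup of $H$. The group $B=\langle g\rangle A$ is abelian, and $\Lambda(B,g)$ has index prime to $p$ in $\Lambda_g$. By the transfer, restriction to $\Lambda(B,g)$ is injective on every page. Proposition~\ref{prop:abelian} now shows that all compatible families of positive degree vanish, so Lemma~\ref{lem:count} applies for every $j$.

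It remains to evaluate the contribution of $g$. Put $N=N_H(A)$. Since $A$ is abelian, $BN\to BH$ is a mod $p$ homology equivalence, by Swan's theorem \cite{Swa}. Write $C_H(A)=A\times N_0$, where $N_0$ is a normal $p'$-subgroup of $N$. Then $N/N_0=A\rtimes\Gamma$ for a $p'$-group $\Gamma$. Coprime action gives
\[
N/N_0=A_0\times N_1,\qquad A_0=A^\Gamma,\quad N_1=[A,\Gamma]\rtimes\Gamma .
\]
As $g$ is central in $H$, we have $g_p\in A_0$ and $g_{p'}\in N_0$. For $z=g$ and $z=g^p$, comparison of the Serre spectral sequences over $B\T$ shows that the maps
\[
\Lambda(H,z)\longleftarrow\Lambda(N,z)\longrightarrow\Lambda(A_0,z_p)\times N_1
\]
induce mod $p$ homology equivalences of classifying spaces.

The series $P_j$ is multiplicative on products, and $P_j(H)=(1-x)^{-\rk_jA_0}P_j(N_1)$. So \eqref{eq:P} and \eqref{eq:rk} give
\[
P_j(\Lambda'_g)-P_j(\Lambda_g)=
\begin{cases}
\dfrac{x}{1-x^2}\,P_j(H)&\text{if }g_p\in A_0^{p^{j-1}}\setminus A_0^{p^j},\\[1ex]
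0&\text{otherwise.}
\end{cases}
\]

Finally, $g$ is a $p^i$th power in $G$ if and only if $g_p\in A_0^{p^i}$. Indeed, if $g=h^{p^i}$, then $h\in H$. After conjugating in $H$ we may assume $h_p\in A$, and we then project to the direct factor $A_0$. Conversely, $g_{p'}$ has a $p^i$th root in $\langle g_{p'}\rangle$, and this root commutes with $A_0$.
\end{proof}

\begin{corollary}
For a finite abelian $p$-group $A$,
\[
\sum_{n\ge1}\rk_j\K_n(kA)\,x^n=f\,\big(|A^{p^{j-1}}|-|A^{p^j}|\big)\,\frac{x}{(1-x^2)^2(1-x)^{\rk_jA-1}} .
\]
\end{corollary}

\begin{proof}
Every centralizer is $A$, and $P_j(A)=(1-x)^{-\rk_jA}$.
\end{proof}

For elementary abelian $A$, this is the series found by Moselle \cite{Mos}. In degree $2$, there are earlier calculations for abelian groups by Magurn \cite{Mag} and by Gao and Tang.

\begin{corollary}\label{cor:cyclic}
Suppose $G$ has cyclic Sylow $p$-subgroups. Let $c_j$ be the number of conjugacy classes of $p^j$th powers in $G$. For $i>0$,
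\[
\K_{2i}(kG;\Z_p)=0,\qquad \rk_j\K_{2i-1}(kG)=fi\,(c_{j-1}-c_j).
\]
\end{corollary}

\begin{proof}
Consider a class that contributes to Theorem~\ref{thm:ab}. In the notation of the proof, $\rk_jA_0\ge1$. Since $A$ is cyclic, $A=A_0$, and so $P_j(C_G(g))=1/(1-x)$.
\end{proof}

\begin{example}
Let $p\le n<2p$. The elements of $\Sigma_n$ that are not $p$th powers are those containing a $p$-cycle, and every $p$th power is $p$-regular. So $\K_{2i-1}(k\Sigma_n;\Z_p)\cong k^{ci}$, where $c$ is the number of partitions of $n-p$. The group $\Sigma_n$ is $p$-isolated only for $n\le p+1$, which is the range treated in \cite{Vog}.
\end{example}

\begin{example}
Janko's group $J_1$ has Sylow $2$-subgroup $C_2^3$ and is not $2$-isolated. It has four classes of non-squares, with centralizers $C_2\times A_5$, $C_6$, $C_{10}$ and $C_{10}$. The groups $\K_n(\F_2J_1;\Z_2)$, $n>0$, are therefore elementary abelian, and their ranks are the coefficients of
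\[
\frac{x}{(1-x^2)^2}\left(3+\frac{1+x^3}{(1-x^2)(1-x^3)}\right).
\]
\end{example}

\subsection{Nonabelian Sylow subgroups of order 8}

Let $p=2$, and let $G$ and $S$ be as in Theorem~\ref{thm:eight}. Let $z$ be the central involution of $S$. Since $G$ is $2$-isolated, $C_G(z)=S$, and nontrivial elements of odd order have centralizers of odd order. The remaining nontrivial classes are of two kinds.
\begin{itemize}
\item Elements of order $4$ have centralizer $C_4$. They form three classes if $S=Q_8$, and one class if $S=D_4$.
\item If $S=D_4$, there are $\ell-1$ further classes of involutions, with centralizer $C_2^2$.
\end{itemize}
Call these classes \emph{leaves}. A leaf $g$ is not a square in $G$. A character of order $2$ of $C_G(g)$ that is nontrivial on $g$ gives a splitting $\Lambda'_g\cong\Lambda_g\times C_2$, under which $\pi$ is the projection. Here $\Lambda_g$ is $\T$ in the first case and $\T\times C_2$ in the second.

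Let $\varrho$ be the two-dimensional irreducible representation of $S$, and $\chi$ the standard character of $\T$. The map $[h,r]\mapsto\chi(r/2)\varrho(h)$ identifies $\Lambda_z$ with the preimage in $U(2)$ of a Klein four-group $V\le PU(2)=SO(3)$. Let $c_1$ and $c_2$ be the resulting Chern classes.

\begin{lemma}\label{lem:z}
The mod $2$ cohomology of $B\Lambda_z$ is detected on the three subgroups $\Lambda(B,z)$ with $B\le S$ of order $4$, and
\[
P_1(\Lambda_z)=\frac{1-x^3}{(1-x)^2(1-x^4)} .
\]
The torsion in $H^*(B\Lambda_z;\Z_2)$ is killed by $2$, and the classes $c_2^i$ and $c_1c_2^i$ form a basis modulo torsion.
\end{lemma}

\begin{proof}
Write $H^*(V;\F_2)=\F_2[\alpha,\beta]$, and consider the Serre spectral sequence of the central extension $U(1)\to\Lambda_z\to V$. The generator of the fiber transgresses to $w_3=\alpha\beta(\alpha+\beta)$, which is not a zero divisor. Its square is the restriction of $c_2$. Hence
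\[
H^*(B\Lambda_z;\F_2)=R[c_2],\qquad R=\F_2[\alpha,\beta]/(\alpha\beta(\alpha+\beta)).
\]
The ring $R$ is detected on the three subgroups of order $2$ in $V$, and the same description applies over each of them. This proves detection.

We have $Sq^1w_3=0$ and $Sq^1w_2=w_3$, where $w_2=\alpha^2+\alpha\beta+\beta^2$. So the $Sq^1$-homology of $R$ has basis $1,w_2$. The class $w_2$ is the reduction of $c_1$. The second Bockstein page therefore has a basis of integral classes $c_2^i$ and $c_1c_2^i$, which proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eight}]
\emph{Step 1: the number of cyclic summands.} Let $(\xi_g)$ be a compatible family of positive degree on page $1$. For $g\ne1$, the mod $2$ cohomology of $B\Lambda_g$ is detected on subgroups $\Lambda(B,g)$ with $B$ abelian. So $\xi_g=0$, by Proposition~\ref{prop:abelian}. The relation at $z$ then says that $\xi_1$ restricts to zero from $G\times\T$ to $S\times\T$. Hence $\xi_1=0$ as well.

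Thus Lemma~\ref{lem:count} applies with $j=1$. Elements of odd order contribute nothing. After division by $f(1+x)$, a leaf of order $4$ contributes $x/(1-x^2)^2$, and a leaf of order $2$ contributes $x/((1-x)(1-x^2)^2)$. We also have $\Lambda'_z=S\times\T$ and
\[
P_1(Q_8)=\frac{(1+x)(1+x+x^2)}{1-x^4},\qquad P_1(D_4)=\frac1{(1-x)^2}.
\]
By Lemma~\ref{lem:z}, the class of $z$ contributes $0$ for $Q_8$, and $x^2/((1-x)^2(1-x^4))$ for $D_4$. This gives the stated values of $d_n$.

\emph{Step 2: reduction of the integral complex.} Until the end of the proof, cohomology has coefficients in $W$, and we write $H^*(\Lambda)$ for $H^*(B\Lambda;W)$. Fix $n\ge2$, and let
\[
\delta=\pi^*-\sigma^{-1}\Phi^*:\bigoplus_{[g]}H^n(\Lambda_g)\to\bigoplus_{[g]}H^n(\Lambda'_g)
\]
be the map dual to $\partial$. By Step 1, $\delta$ is injective after tensoring with $\Z/2$. We shall see that $\delta$ is injective for every $n\ge2$. Universal coefficients then give $\K_{n-1}(kG;\Z_2)\cong\coker\delta$.

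If a component of $\delta$ is an isomorphism between direct summands, we may cancel those summands. This preserves the kernel, the cokernel, and injectivity modulo $2$. We make four such cancellations.
\begin{itemize}
\item The nontrivial classes of odd order cancel completely, as in Proposition~\ref{prop:growth}.
\item For a leaf $g$, the group $H^n(\Lambda_g)$ maps only to $H^n(\Lambda'_g)$. It does so by a split injection whose cokernel is killed by $2$. Let $E$ be the sum of these cokernels.
\item For $g=1$, the source and target are both $H^*(G)[t]$, where $t=c_1(\chi)$. The component of $\delta$ between them is $2^i-\sigma^{-1}$ on the coefficient of $t^i$. So the terms with $i>0$ cancel.
\item The remaining summand $H^n(G)$ of the source maps to $H^n(G)\oplus H^n(S)$, where $H^n(S)$ is the coefficient of $t^0$ in $H^n(\Lambda'_z)$. Restriction from $G$ to $S$ is split injective. So this map is a split injection with cokernel isomorphic to $H^n(S)$.
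\end{itemize}
What remains is a map
\[
\delta':H^n(\Lambda_z)\to M=H^n(S\times\T)\oplus E .
\]
Its first component is $\pi^*$, except that the coefficient of $t^0$ is altered by an additive endomorphism of $H^n(S)$.

The torsion subgroup of $H^n(\Lambda_z)$ is killed by $2$ and injects into $M/2$. It therefore maps isomorphically onto a direct summand of $M$. We cancel this summand too, and call the quotient $\bar M$. In passing from $M$ to $\bar M$, only cyclic summands of order $2$ are lost.

\emph{Step 3: the summands of larger order.} In positive degrees, $H^*(S)$ is killed by $2$, apart from one summand in each degree divisible by $4$. That summand is $W/8$ for $Q_8$ and $W/4$ for $D_4$.

If $n$ is odd, nothing remains of the source, and $\bar M$ is killed by $2$. This gives $a_{n-1}=b_{n-1}=0$.

Let $n=2m$. Then $\bar M$ is the sum of $Wt^m$, of $\lfloor m/2\rfloor$ copies of $W/8$ or $W/4$, and of a group killed by $2$. The source is $W\gamma$, where $\gamma=c_2^i$ if $m=2i$ and $\gamma=c_1c_2^i$ if $m=2i+1$. The standard representation of $\Lambda_z$ pulls back along $\pi$ to $\varrho\otimes\chi$. Hence
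\[
\pi^*c_1=2t+c_1(\varrho),\qquad \pi^*c_2=t^2+c_1(\varrho)t+c_2(\varrho),\qquad 2c_1(\varrho)=0 .
\]
If $m$ is even, $\delta'$ maps $W\gamma$ isomorphically onto $\bar M$ modulo torsion. So its cokernel is the torsion subgroup of $\bar M$.

If $m$ is odd, then $\delta'(w\gamma)=2w\mu+\epsilon(w)$. Here $\mu=t\,\pi^*(c_2)^i$ generates $\bar M$ modulo torsion, and $\epsilon$ is additive with $2\epsilon=0$. By injectivity modulo $2$, the map $\epsilon$ embeds $W/2$ as a direct summand of the torsion subgroup of $\bar M$. The quotient of $W\oplus W/2$ by the elements $(2w,w)$ is $W/4$. So the cokernel is obtained from the torsion subgroup of $\bar M$ by replacing one summand $W/2$ with $W/4$.

In all cases $\delta'$ is injective, and we obtain the stated values of $a_{2m-1}$ and $b_{2m-1}$.
\end{proof}

\begin{example}
The groups $\K_{2m}(\F_2Q_8;\Z_2)$ vanish for $m>0$, and the first odd groups are
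\[
\K_1\cong\Z/4\oplus(\Z/2)^2,\qquad \K_3\cong\Z/8\oplus(\Z/2)^5,\qquad \K_5\cong\Z/8\oplus\Z/4\oplus(\Z/2)^7 .
\]
For $\F_2A_6$ and $\F_2\mathrm{PSL}_2(7)$, the $2$-primary parts of $\K_1$, $\K_2$ and $\K_3$ are $\Z/4$, $\Z/2$ and $\Z/4\oplus(\Z/2)^3$.
\end{example}

\end{document}
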